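# Finiteness criteria for direct sums of modules, and a Harada–Sai lemma for endolength

Claude

*Autonomous unpublished manuscript*

## 1. Introduction, terminology, and background

Let $(M_i)_{i\in I}$ be a family of indecomposable left modules over a ring $R$ with identity. Let $(M_t)_{t\in T}$ be a transversal of their isomorphism types, and set $M=\bigoplus_{t\in T}M_t$. We ask which conditions on $M$, as a module over its endomorphism ring, make $T$ finite. Huisgen-Zimmermann and Saorín [10, Theorem H] proved that each of the following suffices.

- (a) $M$ is endo-noetherian, the $M_t$ have local endomorphism rings, and $(M_t)$ is right semi-T-nilpotent.
- (b) $M$ is endo-artinian, and $(M_t)$ is left semi-T-nilpotent.
- (c) $(M_t)$ is left semi-T-nilpotent and right T-nilpotent, and every cofinite subsum of $M$ has finitely generated endosocle.

Our principal result, Theorem J in Section 4, contains all three criteria. It turns (a) and (b) into necessary and sufficient conditions which place no restriction on the individual $M_t$: the chain conditions are needed only for fully invariant submodules, and only at the level of supports. It also weakens (c) and adds a symmetric criterion:

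> *$T$ is finite if and only if $(M_t)$ is left and right semi-T-nilpotent and the socle of every endo-factor module of $M$ has finite support.*

For modules of bounded endolength, we remove the nilpotence hypotheses altogether. The reason is Theorem D:

> *Over any ring, a composite of $2^d-1$ non-isomorphisms between indecomposable modules of endolength at most $d$ is zero.*

This bound is optimal. For such modules, chain conditions on finite matrix subgroups also suffice to make $T$ finite. Thus a $\Sigma$-algebraically compact or endo-noetherian module over any ring has, up to isomorphism, only finitely many indecomposable summands of each finite endolength (Corollary L).

The remarks after [10, Corollary I] leave open whether "finitely generated" in (c) can be relaxed to "of finite support", in general or for $\Sigma$-algebraically compact $M$. We settle both questions. The answer is positive when each $M_t$ is finitely cogenerated as a bimodule over $R$ and $\operatorname{End}_R(M_t)$. In general it is negative, even for a $\Sigma$-algebraically compact direct sum over a finite dimensional hereditary algebra (Theorem P).

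A few comments will place these results. For modules of bounded *composition length*, Theorem D is the lemma of Harada and Sai [9], whose sharp form is studied in [6]. It is used in [10, Corollary M] to treat modules of bounded length over Artin algebras. The classical proof measures the images of maps. This is not available for endolength, since images need not be endo-submodules and may have infinite length over $R$. We keep the halving induction of that proof, but replace the length of an image by the capacity of a minimal cut. This invariant is modeled on the formula for noncommutative rank in [7], and one step in our use of it resembles the proof that semistable representations form an abelian category [12].

Corollary L is in the spirit of the sparsity theorems for pure semisimple rings [13, 16]. Its proof uses lengths of finite matrix subgroups, as does Crawley-Boevey's theory of characters [5].

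Section 2 deals with bounded endolength, and Section 3 with supports in arbitrary families. Section 4 contains the main theorem, its consequences, and the counterexample.

*Prerequisites*

For $T'\subseteq T$, write $M_{T'}=\bigoplus_{t\in T'}M_t$. Let $S=\operatorname{End}_R(M)$, and let $e_t\in S$ be the projection onto $M_t$. The *support* of an $S$-module $Z$ is $\operatorname{supp}Z=\{t\mid e_tZ\neq0\}$. The prefix "endo" always refers to the structure of a module over its endomorphism ring. The word *bimodule* refers to the joint action of that ring and $R$, so the sub-bimodules are the fully invariant submodules.

A module or bimodule is *finitely cogenerated* if every family of subobjects with zero intersection has a finite subfamily with zero intersection. Equivalently, its socle is essential and of finite length. This property passes to subobjects, finite direct sums, and essential extensions. A bimodule which is finitely cogenerated over either ring is finitely cogenerated as a bimodule.

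The family $(M_t)$ is *right semi-T-nilpotent* if, for distinct indices $t_1,t_2,\dots$, non-isomorphisms $f_n:M_{t_n}\to M_{t_{n+1}}$, and $x\in M_{t_1}$, some $f_n\cdots f_1(x)$ is zero. It is *left semi-T-nilpotent* if, for distinct indices, non-isomorphisms $f_n:M_{t_{n+1}}\to M_{t_n}$, and a finitely cogenerated factor $R$-module $M_{t_1}/X$, some $f_1\cdots f_n$ has image in $X$. Allowing repeated indices defines right and left *T-nilpotence*.

A *finite matrix functor in $k$ variables* is given by a finite matrix $A$ over $R$ with $m\ge k$ columns. It assigns to a module $N$ the projection of $\{x\in N^m\mid Ax=0\}$ onto the first $k$ coordinates. Unless stated otherwise, $k=1$; the values are then the *finite matrix subgroups* of $N$. These functors respect homomorphisms and commute with direct sums, and they are closed under finite sums and intersections.

We use the following known facts.

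**(F1)** A module $N$ is $\Sigma$-algebraically compact if and only if it has the DCC for finite matrix subgroups, if and only if $N^{(I)}$ is a direct summand of $N^I$ for every set $I$ ([14]; see also [11, Chapter 8]).

**(F2)** Every endo-submodule of an endofinite module is a finite matrix subgroup [5, Proposition 4.1]. Indecomposable algebraically compact modules, in particular indecomposable endofinite modules, have local endomorphism rings [15].

**(F3)** Consider a direct sum of modules $M_t$ with local endomorphism rings, with isomorphic summands allowed. Every non-isomorphism $M_s\to M_t$ lies in the Jacobson radical $J(S)$. Moreover, $\operatorname{endosoc}M=\bigoplus_t B_t$, where $B_t$ consists of the elements of $M_t$ killed by all non-isomorphisms to members of the family [10, Lemma B(2) and its proof]. The members of a right T-nilpotent family of indecomposables have local endomorphism rings [10, Proposition E(1)].

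## 2. Families of modules of bounded endolength

We first record how finite matrix functors detect non-isomorphisms.

**Lemma A.** *Let $N$ and $N'$ be indecomposable endofinite modules.*

1. *There are finite matrix functors $\phi_0=0,\ \phi_1,\dots,\ \phi_e=\operatorname{id}$ such that $f(\phi_jN)\subseteq\phi_{j-1}N'$ for all $j\ge1$ and all non-isomorphisms $f:N\to N'$.*
2. *If $N\not\cong N'$, some finite matrix functor vanishes on exactly one of $N$ and $N'$.*

*Proof.* The module $N\oplus N'$ has a composition series over its endomorphism ring $E$. By (F2), the terms have the form $\phi_j(N\oplus N')$. By (F3), non-isomorphisms between $N$ and $N'$ lie in $J(E)$, and so annihilate the composition factors. This proves (1).

If $N\not\cong N'$, all maps between $N$ and $N'$ annihilate the simple $E$-module $\phi_1N\oplus\phi_1N'$. Both summands are then $E$-submodules, so exactly one is zero. $\square$

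Fix rings $S_1,\dots,S_n$. By a *system* we mean a diagram
$$X=\bigl(X_1\xrightarrow{g_1}X_2\xrightarrow{g_2}\cdots\xrightarrow{g_{n-1}}X_n\bigr),$$
where $X_i$ is an $S_i$-module of finite length and the $g_i$ are additive maps. A morphism of systems consists of $S_i$-linear maps commuting with the $g_i$. Subsystems, quotients, kernels, images, and finite direct sums are formed componentwise. We write $\ell$ for length over the relevant $S_i$.

Let $1\le a\le b\le n$. A *cut* of $X$ on $[a,b]$ is a choice of $S_i$-submodules $B_i\subseteq A_i\subseteq X_i$, for $a\le i\le b$, such that
$$A_a=X_a,\qquad B_b=0,\qquad g_i(B_i)\subseteq A_{i+1}\quad(a\le i<b).$$
Its *capacity* is $\sum_{i=a}^b\ell(A_i/B_i)$. Let $\rho_{a,b}(X)$ be the least capacity of a cut on $[a,b]$.

**Lemma B.**

1. *We have $\rho_{a,a}(X)=\ell(X_a)$, and $\rho_{a,b}(X)\le\rho_{a',b'}(X)$ whenever $[a',b']\subseteq[a,b]$. If $a<b$ and $\rho_{a,b}(X)=0$, then $g_{b-1}\cdots g_a=0$.*
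2. *If $0\to X'\to X\to X''\to0$ is exact, then $\rho_{a,b}(X')+\rho_{a,b}(X'')\le\rho_{a,b}(X)$. Equality holds if the sequence splits.*
3. *If $a\le c<b$ and $U,V$ are subsystems of $X$ with $g_c(U_c)\subseteq V_{c+1}$, then*
$$\rho_{a,b}(X)\le\rho_{a,c}(X/U)+\rho_{c+1,b}(V).$$

*Proof.* (1) The first assertion is clear. A cut on $[a',b']$ extends to $[a,b]$ with the same capacity: put $A_i=B_i=X_i$ for $i<a'$, and $A_i=B_i=0$ for $i>b'$. In a cut of capacity zero, $A_i=B_i$ throughout, so the composite maps $X_a$ into $B_b=0$.

(2) Intersecting a cut of $X$ with $X'$, and projecting it to $X''$, gives two cuts whose capacities add up to the original capacity. In the split case, direct sums of cuts give the reverse inequality.

(3) Take the preimages in $X$ of a cut of $X/U$ on $[a,c]$, and follow them by a cut of $V$ on $[c+1,b]$. Then $B_c=U_c$ and $A_{c+1}=V_{c+1}$, so the result is a cut of $X$. Its capacity is the sum of the two given capacities. $\square$

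The next lemma takes the place of the splitting argument in the classical Harada–Sai lemma.

**Lemma C.** *Let $f_i:N_i\to N_{i+1}$, for $1\le i<n$, be non-isomorphisms between indecomposable endofinite $R$-modules. Regard them as a system $X$ over the rings $S_i=\operatorname{End}_R(N_i)$. If $a\le c<b$ and*
$$\rho_{a,c}(X)=\rho_{c+1,b}(X)=\rho_{a,b}(X)=r,$$
*then $r=0$.*

*Proof.* Write $\lambda=\rho_{a,c}$ and $\mu=\rho_{c+1,b}$. For a subsystem $U$ of a finite power $X^k$, set
$$\delta(U)=\lambda(X^k/U)+\mu(U)-kr.$$
By Lemma B(2),(3), we have $\delta(U)\ge0$. Call $U$ *tight* if $\delta(U)=0$. By hypothesis, $X^k$ itself is tight.

We claim that if $U\subseteq X^k$ is tight and $\alpha:X^k\to X^l$ is a morphism, then $U\cap\ker\alpha$ and $\alpha U$ are tight. Consider the exact sequences
$$0\to U\cap\ker\alpha\to U\to\alpha U\to0,$$
$$0\to X^k/(U\cap\ker\alpha)\to (X^k/U)\oplus X^l\to X^l/\alpha U\to0.$$
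The maps in the second are induced by $x\mapsto(x,\alpha x)$ and $(x,y)\mapsto\alpha x-y$. Apply Lemma B(2) to the first sequence with $\mu$, and to the second with $\lambda$. Since $\lambda(X^l)=lr$, adding the inequalities gives
$$\delta(U\cap\ker\alpha)+\delta(\alpha U)\le\delta(U)=0.$$
Both terms on the left are nonnegative, which proves the claim.

An $l\times k$ matrix over $R$ defines a morphism $X^k\to X^l$, because the $f_i$ and the elements of the $S_i$ are $R$-linear. By the claim, its kernel is tight, and so is the projection of this kernel onto the first coordinate. Hence, for every finite matrix functor $\phi$, the subsystem $\phi X=(\phi N_i)_i$ satisfies
$$\lambda(X/\phi X)+\mu(\phi X)=r.\tag{$*$}$$

Choose $\phi_0,\dots,\phi_e$ as in Lemma A(1) for $N_c$ and $N_{c+1}$. Lemma B(3) and $(*)$ yield
$$r\le\lambda(X/\phi_jX)+\mu(\phi_{j-1}X)=r-\mu(\phi_jX)+\mu(\phi_{j-1}X).$$
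Therefore $r=\mu(\phi_eX)\le\mu(\phi_{e-1}X)\le\dots\le\mu(\phi_0X)=0$. $\square$

**Theorem D.** *Let $R$ be any ring, and let $N_1,\dots,N_{2^d}$ be indecomposable $R$-modules of endolength at most $d$. If $f_i:N_i\to N_{i+1}$ are non-isomorphisms, then*
$$f_{2^d-1}\cdots f_1=0.$$
*In particular, every family of indecomposable modules of bounded endolength is left and right T-nilpotent.*

*Proof.* Let $X$ be the associated system. We show, for $0\le k\le d$, that $\rho_{a,b}(X)\le d-k$ whenever $[a,b]$ has $2^k$ elements. For $k=0$, this is the bound on endolengths.

Suppose the assertion holds for some $k<d$. Divide an interval with $2^{k+1}$ elements into halves $[a,c]$ and $[c+1,b]$. If $\rho_{a,b}(X)\ge d-k$, then Lemma B(1) and the induction hypothesis give
$$\rho_{a,c}(X)=\rho_{c+1,b}(X)=\rho_{a,b}(X)=d-k>0.$$
This contradicts Lemma C, and the induction is complete. Thus $\rho_{1,2^d}(X)=0$, and Lemma B(1) finishes the proof. $\square$

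**Examples E.** Let $K$ be a field.

(1) The standard examples for composition length (see [6]) show that $2^d-1$ is optimal. For a word $w=w_1\cdots w_j$ in $x,y$, let $N(w)$ have basis $z_0,\dots,z_j$. Put $xz_{i-1}=z_i$ if $w_i=x$, and $yz_i=z_{i-1}$ if $w_i=y$; all other actions of $x,y$ on the basis are zero. This is an indecomposable $K[x,y]/(xy)$-module [8] of endolength at most $j+1$.

There are proper epimorphisms $N(wxw')\to N(w)$ and proper monomorphisms $N(w)\to N(wyw')$, all preserving $z_0$. Let $L_1$ be the list consisting of the empty word $\varnothing$, and put $L_{k+1}=(xL_k,\varnothing,yL_k)$. Consecutive entries of $L_d$ give $2^d-2$ such maps, and their composite is nonzero.

(2) Length as a bimodule is at most the length and at most the endolength. However, it admits no Harada–Sai lemma, even among endofinite modules. Let $G=K(z)$ and $D_m=K(z^{2^m})$. Let $R$ be the triangular matrix ring whose modules are the $K$-linear maps from a $K$-space to a $G$-space, and put $N_m=(D_m\hookrightarrow G)$. Then
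$$\operatorname{Hom}_R(N_m,N_n)=\{g\in G\mid gD_m\subseteq D_n\},$$
which is $D_n$ for $m\ge n$ and zero otherwise. So $N_m$ is indecomposable of endolength $1+2^m$, and its only fully invariant submodules are $0$, $(0\to G)$, and $N_m$. Yet there are proper monomorphisms $\cdots\to N_3\to N_2\to N_1$.

Chain conditions on finite matrix subgroups require a separate argument.

**Proposition F.** *Let $(M_t)_{t\in T}$ be pairwise non-isomorphic indecomposable modules of endolength at most $d$. If $M=\bigoplus_tM_t$ has the DCC or the ACC for finite matrix subgroups, then $T$ is finite.*

*Proof.* Suppose that $T$ is infinite, and choose a nonprincipal ultrafilter $\mathcal U$ on $T$. For a finite matrix functor $\psi$ in $k$ variables, let $\chi_t(\psi)\le kd$ be the length of $\psi(M_t)$ over $\operatorname{End}_R(M_t)$. Let $\chi(\psi)$ be the value which $t\mapsto\chi_t(\psi)$ takes on a set in $\mathcal U$. For $k=1$ these numbers depend only on $\psi(M)$. We may therefore also regard $\chi_t$ and $\chi$ as monotone functions on the lattice $L$ of finite matrix subgroups of $M$.

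First assume the DCC. We construct a chain $U_0\subset\dots\subset U_e$ in $L$, with $\chi(U_0)=0$ and $\chi(U_e)=\chi(M)$, from the top down. The top term is minimal among the members of $L$ with value $\chi(M)$. Given a term $U$ with $\chi(U)>0$, let $c$ be the largest value below $\chi(U)$ taken on members of $L$ contained in $U$. The next term is minimal among those members with value $c$. By construction, for $V\in L$,
$$U_{j-1}\subseteq V\subseteq U_j\quad\Longrightarrow\quad V=U_j\ \text{ or }\ \chi(V)=\chi(U_{j-1}).\tag{$\dagger$}$$

Let $T_0\in\mathcal U$ be the set of $t$ for which $\chi_t$ agrees with $\chi$ on $M$ and on all $U_j$. For arbitrary $V\in L$, put $V_j=(V\cap U_j)+U_{j-1}$. If $t\in T_0$, then $e_tU_0=0$ and $e_tU_e=M_t$, whence
$$\chi_t(V)=\sum_{j=1}^e\bigl(\chi_t(V_j)-\chi_t(U_{j-1})\bigr).$$
The same formula holds for $\chi$, as $T_0\in\mathcal U$. Either alternative in $(\dagger)$ gives $\chi_t(V_j)\ge\chi(V_j)$. Hence $\chi_t(V)\ge\chi(V)$ for all $t\in T_0$ and all $V\in L$.

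This inequality extends to functors $\psi$ in $k$ variables. Indeed, $\chi_t(\psi)=\sum_{i=1}^k\chi_t(\psi_i)$, where $\psi_i$ is the one-variable functor
$$\psi_i(N)=\{x_i\mid(0,\dots,0,x_i,\dots,x_k)\in\psi(N)\text{ for some }x_{i+1},\dots,x_k\}.$$

Under the ACC, construct the chain from the bottom up. Start with a maximal member of value zero, and at each step choose a member above the preceding one which is maximal with the least possible larger value. The alternatives in $(\dagger)$ become $V=U_{j-1}$ or $\chi(V)=\chi(U_j)$. The same computation then gives $\chi_t(\psi)\le\chi(\psi)$ for all $t\in T_0$ and all $\psi$.

In either case, let $A$ be a finite matrix over $R$ with $k$ columns. Its kernel and image are finite matrix functors in several variables. For $t\in T_0$,
$$\chi_t(\ker A)+\chi_t(\operatorname{im}A)=k\chi_t(M)=k\chi(M)=\chi(\ker A)+\chi(\operatorname{im}A).$$
The inequalities for the two summands point the same way, so $\chi_t(\ker A)=\chi(\ker A)$.

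Now let $\phi$ be the projection of $\ker A$ onto the first coordinate. Then $\chi_t(\phi)=\chi_t(\ker A)-\chi_t(\ker A')$, where $A'$ is obtained by adding the equation $x_1=0$. Thus $\chi_t(\phi)=\chi(\phi)$ for every $\phi$ and every $t$ in the infinite set $T_0$. This contradicts Lemma A(2). $\square$

## 3. Semi-T-nilpotence versus supports

In this section, $(M_t)_{t\in T}$ is any nonempty family of pairwise non-isomorphic nonzero modules. The first lemma is close in spirit to the arguments on generating and cogenerating subfamilies in [1].

**Lemma G.**

1. *If $(M_t)$ is right semi-T-nilpotent, there are $s\in T$ and $0\ne x\in M_s$ such that $Sx$ has finite support.*
2. *Suppose that $(M_t)$ is left semi-T-nilpotent, and let $C_t\subseteq M_t$ be $R$-submodules, not all zero. Then there are $s\in T$ and a finite set $F\subseteq T$ such that $C_s\not\subseteq\sum_{t\notin F}SC_t$.*

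*Proof.* (1) Otherwise, every nonzero element of every $M_s$ has a nonzero homomorphic image in infinitely many $M_t$. Start with any such element and choose a new index at each step. This produces a sequence violating right semi-T-nilpotence.

(2) Otherwise, applying $e_s$ gives
$$C_s\subseteq\sum_{t\notin F}\operatorname{Hom}_R(M_t,M_s)\,C_t$$
for all $s$ and all finite $F$. Choose $0\neq x\in C_{t_1}$, and an $R$-submodule $X\subset M_{t_1}$ which is maximal with $x\notin X$. Then $M_{t_1}/X$ has simple essential socle, and $C_{t_1}\not\subseteq X$.

Suppose that $f_1\cdots f_{n-1}(C_{t_n})\not\subseteq X$. Use the displayed inclusion with $s=t_n$ and $F=\{t_1,\dots,t_n\}$. It provides a new index $t_{n+1}$ and a map $f_n:M_{t_{n+1}}\to M_{t_n}$ with $f_1\cdots f_n(C_{t_{n+1}})\not\subseteq X$. The resulting sequence violates left semi-T-nilpotence. $\square$

**Proposition H.** *Suppose that $T$ is infinite.*

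1. *If $(M_t)$ is right semi-T-nilpotent, then $M$ has an ascending chain of fully invariant submodules $U_n$ for which the sets $\operatorname{supp}U_n$ strictly increase.*
2. *If $(M_t)$ is left semi-T-nilpotent, then $M$ has a descending chain of fully invariant submodules $U_n$ for which the sets $\operatorname{supp}(M/U_n)$ strictly increase.*
3. *If both conditions hold, some $S$-factor module of $M$ has a socle of infinite support.*

*Proof.* (1) Apply Lemma G(1), discard the finite support it provides, and repeat with the remaining family. We obtain distinct indices $t_n$ and nonzero elements $x_n\in M_{t_n}$ such that
$$e_{t_m}Sx_n=0\qquad(m>n).\tag{i}$$
The support of $U_n=\sum_{k\le n}SRx_k$ contains $t_n$, but not $t_{n+1}$.

(2) Let nonzero $R$-submodules $C_t\subseteq M_t$ be given. Apply Lemma G(2), discard $F\cup\{s\}$, and repeat. We obtain distinct indices $t_n$ such that
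$$C_{t_n}\not\subseteq\sum_{m>n}SC_{t_m}.\tag{ii}$$
Take $C_t=M_t$ and $U_n=\sum_{m>n}SM_{t_m}$. The support of $M/U_n$ contains $t_n$, but not $t_{n+1}$.

(3) Choose $t_n$ and $x_n$ satisfying (i). Apply the construction of (ii) to the subfamily $(M_{t_n})$, with $C_{t_n}=Rx_n$. By discarding finitely many more indices at each step, we may assume that it selects a subsequence. After renumbering, both (i) and (ii) hold. Then
$$x_n\notin\sum_{m\neq n}SRx_m\qquad\text{for all }n.$$
Indeed, $e_{t_n}$ annihilates the terms with $m<n$ by (i), so membership would contradict (ii).

Put $U=\sum_nSx_n$. Each $U/\sum_{m\ne n}Sx_m$ is a nonzero cyclic $S$-module. Hence $U$ has a maximal $S$-submodule $V_n$ containing all $x_m$ with $m\ne n$. The image of the map $U\to\prod_nU/V_n$ is $\bigoplus_nU/V_n$. So, for $V=\bigcap_nV_n$, the submodule $U/V$ of $M/V$ is semisimple. Its support contains every $t_n$, since $e_{t_n}x_n=x_n\notin V$. $\square$

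The last lemma of this section extends [10, Lemma G]. We follow the stabilization argument given there, using bimodule socles.

**Lemma I.** *Suppose that $(M_t)$ is left semi-T-nilpotent, and that $M_{T'}$ is finitely cogenerated as a bimodule for every cofinite $T'\subseteq T$. Then $T$ is finite.*

*Proof.* Suppose that $T$ is infinite, and set $T_1=T$. Given a cofinite set $T_n$, let $S_n=\operatorname{End}_R(M_{T_n})\subseteq S$, and let $B_n$ be the bimodule socle of $M_{T_n}$. It is essential and is a finite direct sum of simple bimodules. Choose a finite set $F_n\subseteq T_n$ meeting the support of each of these summands, and put $T_{n+1}=T_n\setminus F_n$. Every sub-bimodule $C\subseteq B_n$ is a sum of copies of these simple bimodules, so
$$C=\sum_{t\in F_n}S_ne_tC.\tag{iii}$$

Define $A_{n,0}=B_n$ and $A_{n,k+1}=B_n\cap S_nA_{n+1,k}$. By induction on $k$, these are nonzero sub-bimodules of $B_n$ with $A_{n,k+1}\subseteq A_{n,k}$. Since $B_n$ has finite length, they stabilize at some $A_n\ne0$. The recursion gives $A_n\subseteq SA_{n+1}$.

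Put $C_t=e_tA_n$ for $t\in F_n$, and $C_t=0$ for $t\notin\bigcup_nF_n$. By (iii), the $C_t$ are not all zero. For $s\in F_n$ and every $m\ge n$, we have
$$C_s\subseteq A_n\subseteq SA_m=\sum_{t\in F_m}SC_t.$$
Any finite subset of $T$ misses $F_m$ for large $m$. This contradicts Lemma G(2). $\square$

## 4. Main results and examples

**Theorem J.** *Let $R$ be any ring, and let $(M_t)_{t\in T}$ be a transversal of the isomorphism types in a family $(M_i)_{i\in I}$ of indecomposable $R$-modules. Set $M=\bigoplus_{t\in T}M_t$.*

**(I)** *The following statements are equivalent.*

1. *$T$ is finite.*
2. *$(M_t)$ is right semi-T-nilpotent, and $\operatorname{supp}U_n$ is eventually constant for every ascending chain $(U_n)$ of fully invariant submodules of $M$.*
3. *$(M_t)$ is left semi-T-nilpotent, and $\operatorname{supp}(M/U_n)$ is eventually constant for every descending chain $(U_n)$ of fully invariant submodules of $M$.*
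4. *$(M_t)$ is left and right semi-T-nilpotent, and the socle of every endo-factor module of $M$ has finite support.*

**(II)** *Suppose that $(M_t)$ is left semi-T-nilpotent and right T-nilpotent. If $\operatorname{endosoc}M_{T'}$ is finitely cogenerated as a bimodule for every cofinite $T'\subseteq T$, then $T$ is finite. If each $M_t$ is finitely cogenerated as a bimodule, it suffices that these endosocles have finite supports.*

**(III)** *If the $M_t$ have bounded endolength, the following statements are equivalent.*

1. *$T$ is finite.*
2. *$M$ is $\Sigma$-algebraically compact.*
3. *$M$ has the ACC for finite matrix subgroups.*
4. *$M$ has the ACC or the DCC for fully invariant submodules.*
5. *For every cofinite $T'\subseteq T$, the endosocle of $M_{T'}$ has finite support.*

*Proof.* (I) A finite family is vacuously semi-T-nilpotent on both sides, so (1) implies the other conditions. The converses are the three parts of Proposition H.

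(II) By (F3), the $M_t$ have local endomorphism rings. Any nonzero endo-submodule of $M_{T'}$ contains a nonzero element of some $M_t$. Apply non-isomorphisms within the family $(M_t)_{t\in T'}$ to this element for as long as a nonzero image is available. Right T-nilpotence makes the process stop, and by (F3) it stops in the endosocle. Thus the endosocle is an essential sub-bimodule of $M_{T'}$. If it is finitely cogenerated, so is $M_{T'}$, and Lemma I applies.

For the last assertion, note that an endosocle of finite support is a finite direct sum of fully invariant submodules of the $M_t$. Its sub-bimodules decompose accordingly. It is therefore finitely cogenerated as a bimodule whenever the $M_t$ are.

(III) If $T$ is finite, then $M$ is endofinite and all the conditions hold. Each of (2) and (3) implies (1), by (F1) and Proposition F. By Theorem D, the family is left and right T-nilpotent. Hence (4) implies (1) by part (I). Finally, (5) implies (1) by part (II), since endofinite modules are finitely cogenerated as bimodules. $\square$

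An endosocle which is finitely generated over the endomorphism ring has finite length. So part (II) contains [10, Theorem H(III)]. Part (III) extends [10, Corollary M] from bounded length over Artin algebras to bounded endolength over arbitrary rings. The remaining parts of [10, Theorem H] are contained in the next statement.

**Corollary K.** *In the notation of Theorem J, the following are equivalent.*

1. *$\bigoplus_{i\in I}M_i$ has the ACC (respectively, DCC) for fully invariant submodules, and $(M_t)$ is right (respectively, left) semi-T-nilpotent.*
2. *$T$ is finite, and each $M_t$ has the ACC (respectively, DCC) for fully invariant submodules.*

*The same equivalences hold with endo-submodules in place of fully invariant submodules.*

*Proof.* Each of these chain conditions passes to direct summands, finite direct sums, and direct sums of copies of one module. Now apply Theorem J(I). $\square$

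The weakening of the chain condition is a proper one, even for endofinite summands. In Example E(2), a fully invariant submodule of $\bigoplus_mN_m$ is determined by two initial segments of $\mathbb N$, so the DCC for these submodules holds. But the subspaces $D_{\min(m,k)}\subseteq G$ in the second components of the $N_m$ form endo-submodules which strictly descend with $k$.

With no nilpotence hypothesis at all, we obtain the following.

**Corollary L.** *Let $N$ be a module over any ring which is $\Sigma$-algebraically compact or has the ACC for finite matrix subgroups. For instance, $N$ may be endo-artinian or endo-noetherian. Then, for each $d$, the indecomposable direct summands of $N$ of endolength at most $d$ fall into finitely many isomorphism classes.*

*Proof.* If $(M_t)_{t\in T}$ is a transversal of these classes, then $\bigoplus_tM_t$ is a direct summand of $N^{(T)}$. It inherits the relevant chain condition, and Theorem J(III) applies. $\square$

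Using endolength in place of dimension also extends [10, Corollary N] from algebraically closed fields to perfect fields, including finite ones.

**Corollary M.** *A finite dimensional algebra $\Lambda$ over a perfect field $K$ has finite representation type if and only if every direct sum of pairwise non-isomorphic finite dimensional indecomposable modules of constant endolength has an endosocle of finite support.*

*Proof.* Necessity is clear. Suppose that $\Lambda$ has infinite representation type. By Theorem J(III), it suffices to find infinitely many finite dimensional indecomposables of bounded endolength. We recall the standard descent argument.

Let $\overline\Lambda=\overline K\otimes_K\Lambda$. Let $N$ be a finite dimensional indecomposable $\Lambda$-module, and $Y$ an indecomposable summand of $\overline K\otimes_KN$. Over $\Lambda$, the module $Y$ is a nonzero summand of a direct sum of copies of $N$. By Azumaya's theorem, $N$ is a summand of ${}_\Lambda Y$ and is determined by $Y$. Consequently $N$ has endolength at most $\dim_{\overline K}Y$, and $\overline\Lambda$ has infinite representation type.

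By the second Brauer–Thrall theorem [2, 3], $\overline\Lambda$ has infinitely many indecomposables $Y$ of some fixed dimension. Each has the form $\overline K\otimes_LY_0$ for a finite separable extension $L/K$. Since $Y_0$ is a summand of $L\otimes_KY_0$, each $Y$ arises from some $N$ as above. A given $N$ accounts for only finitely many $Y$. $\square$

We now show that finite supports alone do not suffice in Theorem J(II). We first construct representations of an infinite quiver, and then encode them over a finite dimensional algebra.

Let $K$ be any field. Let $Q$ be the quiver with vertices $m\in\mathbb N=\{1,2,\dots\}$ and arrows $a_{m,k}:m\to m+1$ for $k\in\mathbb N$. Sums and products of representations are formed vertexwise.

Let $A=K\langle u_1,u_2,\dots\rangle=\bigoplus_{j\ge0}A_j$ be the free algebra, graded by word length. Let $Z_m$ be the ideal generated by $u_1,\dots,u_{m-1}$. For $n\in\mathbb N$, define a representation $P_n$ of $Q$ by
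$$P_n(m)=(A/Z_m)_{m-n}\quad(m\ge n),\qquad P_n(m)=0\quad(m<n).$$
The arrow $a_{m,k}$ acts by right multiplication by $u_k$, followed by reduction modulo $Z_{m+1}$.

**Lemma N.** *Let $n<n'$, and put $P=\bigoplus_{i\in\mathbb N}P_i$.*

1. *$\operatorname{End}(P_n)=K$ and $\operatorname{Hom}(P_n,P_{n'})=0$.*
2. *Every morphism $P_{n'}\to P_n$ vanishes at almost all vertices. For each $l$, some such morphism is injective at all vertices $m\le l$.*
3. *$P^{(I)}$ is a direct summand of $P^I$ for every set $I$.*

*Proof.* The representation $P_n$ is generated by $1\in P_n(n)=K$, which gives (1).

Each $w\in A_{n'-n}$ defines a morphism $P_{n'}\to P_n$ by left multiplication. Evaluation on the generator shows that all morphisms arise in this way. Since $w$ has positive degree, it lies in $Z_m$ for large $m$. On the other hand, $w=u_l^{\,n'-n}$ is nonzero in the domain $A/Z_m$ for every $m\le l$. This proves (2).

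For (3), write $Z_{m,j}=Z_m\cap A_j$. We construct linear retractions $r_j:A_j^I\to A_j^{(I)}$ such that, for all $k$ and $m$,
$$r_{j+1}(xu_k)=r_j(x)u_k,\qquad r_j(Z_{m,j}^I)\subseteq Z_{m,j}^{(I)}.$$
Since $P(m)=\bigoplus_{j<m}A_j/Z_{m,j}$ is a finite sum, these maps induce a retraction $P^I\to P^{(I)}$.

Choose any retraction $r_0$. Given $r_j$, define $r_{j+1}$ by the first formula on the subspace
$$Y=\bigoplus_kA_j^Iu_k\subseteq A_{j+1}^I.$$
This subspace contains $A_{j+1}^{(I)}$, on which $r_{j+1}$ is the identity. Put $W_m=Z_{m,j+1}^I$, so that $0=W_1\subseteq W_2\subseteq\cdots$. The decomposition
$$Z_{m,j+1}=\bigoplus_{k<m}A_ju_k\ \oplus\ \bigoplus_{k\ge m}Z_{m,j}u_k$$
shows that $r_{j+1}(Y\cap W_m)\subseteq Z_{m,j+1}^{(I)}$.

For $m\ge2$, choose a complement $C_m$ of $(Y\cap W_m)+W_{m-1}$ in $W_m$. By modularity, the sum $Y+C_2+C_3+\cdots$ is direct, and
$$W_m=(Y\cap W_m)\oplus C_2\oplus\dots\oplus C_m.$$
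Extend $r_{j+1}$ by zero on all $C_m$ and on a complement of that sum. The extension has the required properties. $\square$

Let $\Lambda$ be the path algebra of the quiver with vertices $0,1,2,3$, two arrows $1\to0$, one arrow $2\to0$, and one arrow $3\to0$. Encoding many subspaces by a few is a classical device (see [4]). We need a version which preserves the splitting in Lemma N(3).

For a representation $N$ of $Q$, put $V(N)=\bigoplus_mN(m)$. List the subspaces $N(m)$ and the graphs $\{x+a_{m,k}x\mid x\in N(m)\}$ as $G_1(N),G_2(N),\dots$, in an order independent of $N$. A linear map $V(N)\to V(N')$ comes from a morphism of representations exactly when it takes each $G_p(N)$ into $G_p(N')$. Set
$$X(N)=K(z)\otimes_KV(N),\qquad \Gamma(N)=\bigoplus_{p\ge1}z^{p^2}G_p(N)\subseteq X(N).$$
Let $\Phi(N)$ be the $\Lambda$-module with $X(N),X(N),V(N),\Gamma(N)$ at the vertices $0,1,2,3$. The two arrows $1\to0$ act as $1$ and $z$, and the other arrows act as inclusions.

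**Lemma O.** *The functor $\Phi$ is fully faithful and commutes with direct sums. If $N^{(I)}$ is a direct summand of $N^I$ for every set $I$, then $\Phi(N)$ is $\Sigma$-algebraically compact.*

*Proof.* A homomorphism $\Phi(N)\to\Phi(N')$ amounts to a $K(z)$-linear map $X(N)\to X(N')$ respecting $V$ and $\Gamma$. It therefore has the form $1\otimes g$. Comparing coefficients shows that it respects $\Gamma$ exactly when $g$ respects all $G_p$. Thus $\Phi$ is fully faithful. Compatibility with direct sums is clear.

Fix $I$, and abbreviate $V(N),G_p(N),X(N),\Gamma(N)$ to $V,G_p,X,\Gamma$. A retraction $N^I\to N^{(I)}$ induces a linear map from the subspace $V(N^I)\subseteq V^I$ onto $V^{(I)}$. Extend it to a linear retraction $g:V^I\to V^{(I)}$. Since $G_p^I=G_p(N^I)$, we have $g(G_p^I)\subseteq G_p^{(I)}$.

Let $C$ be a $K$-complement of $\Gamma_0=\sum_pz^{p^2}G_p^I$ in $\Gamma^I$. We claim that the natural map
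$$K(z)\otimes_K(V^I\oplus C)\to X^I$$
is injective. After clearing denominators, a relation takes the form
$$\sum_{j=0}^bz^j(v_j+c_j)=0,\qquad v_j\in V^I,\quad c_j\in C.$$
Expand $c_j=\sum_pz^{p^2}c_{j,p}$ coordinatewise, with $c_{j,p}\in G_p^I$. If $p>b$, then $p^2>b$ and $|p^2-q^2|\ge2p-1>b$ for all $q\ne p$. Hence the coefficient of $z^{p^2+j}$ in the relation is $c_{j,p}$, which must vanish. So $c_j\in\Gamma_0\cap C=0$ for all $j$, and then all $v_j$ vanish as well. This proves the claim.

Consequently there is a $K(z)$-linear map $h:X^I\to X^{(I)}$ which extends $g$ and annihilates $C$. It is the identity on $X^{(I)}=K(z)V^{(I)}$. It takes $V^I$ into $V^{(I)}$, and $\Gamma^I=\Gamma_0\oplus C$ into $\Gamma^{(I)}$. Thus $h$ defines a retraction $\Phi(N)^I\to\Phi(N)^{(I)}$, and (F1) applies. $\square$

**Theorem P.** *Over any field $K$, the finite dimensional hereditary algebra $\Lambda$ has pairwise non-isomorphic modules $M_n$, $n\in\mathbb N$, with $\operatorname{End}_\Lambda(M_n)=K$ and the following properties.*

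1. *$\bigoplus_nM_n$ is $\Sigma$-algebraically compact.*
2. *The family $(M_n)$ is left and right T-nilpotent.*
3. *For every nonempty $T'\subseteq\mathbb N$, the endosocle of $M_{T'}$ is $M_{\min T'}$. In particular, its support has one element.*

*Hence finite generation of the endosocles cannot be replaced by finiteness of their supports in either [10, Theorem H(III)] or [10, Corollary I(II)].*

*Proof.* Put $M_n=\Phi(P_n)$. Lemmas N and O give (1) and the assertions on endomorphism rings and isomorphism types. They also show that every nonzero non-isomorphism lowers the index. So the family is right T-nilpotent.

Now consider nonzero non-isomorphisms $f_i:P_{n_{i+1}}\to P_{n_i}$ for $i\in\mathbb N$. Then $n_1<n_2<\cdots$. By Lemma N(2), there is an $l$ such that $f_1$ vanishes at all vertices $m\ge l$. Once $n_{i+1}\ge l$, the representation $P_{n_{i+1}}$ is zero at all other vertices, so $f_1\cdots f_i=0$. As $\Phi$ is fully faithful, this proves (2).

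Finally, let $n=\min T'$. No nonzero non-isomorphism within $(M_t)_{t\in T'}$ starts at $M_n$. If $n'>n$, a nonzero element of $M_{n'}$ involves only finitely many of the spaces $P_{n'}(m)$. By Lemma N(2), it has nonzero image under some map $M_{n'}\to M_n$. Now (F3) gives (3). $\square$

Our last example shows that the bound on endolength in Theorem J(III) cannot be traded for endofiniteness together with T-nilpotence.

**Example Q.** Let $R$ be the path algebra of the quiver with arrows $b_0,b_1,\dots:1\to2$. Choose pairwise coprime nonconstant polynomials $p_n\in K[z]$ whose degrees tend to infinity. Let $M_n$ have $K$ at vertex $1$ and $K[z]/(p_n)$ at vertex $2$, with $b_k(1)=z^k$. These finite dimensional modules have endomorphism ring $K$, and there are no nonzero maps between distinct ones.

Nevertheless, $M=\bigoplus_nM_n$ is $\Sigma$-algebraically compact. Put $N=\bigoplus_nM_n^I\subseteq M^I$, and choose a vector space complement $C$ of $N$ at vertex $1$. Suppose that $\sum_{k\le l}b_kc_k\in N$ with $c_k\in C$. The elements $1,z,\dots,z^l$ are independent modulo $p_n$ for large $n$, so each $c_k$ lies in $N$ and hence is zero. Thus $RC\cap N=0$. Adding a vector space complement at vertex $2$ shows that $N$ is a summand of $M^I$. Each $M_n^{(I)}$ is a summand of $M_n^I$, so (F1) applies.

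*Remarks.* None of the nilpotence hypotheses in Theorem J(I) can be omitted. Over the Kronecker algebra, the indecomposable preprojective modules form a left T-nilpotent family with endo-noetherian direct sum. The indecomposable preinjective modules form a right T-nilpotent family with endo-artinian direct sum (see [10, Examples O]). The same examples show that the finiteness in Corollary L need not hold for all endolengths together. Finally, Theorem P shows that condition (4) of Theorem J(I) needs the factor modules: it is not enough to test the endosocles of subsums, even of all of them.
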